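# Three monochromatic cycles partition every 2-edge-coloured $K_{n,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $n$, the vertex set of every 2-edge-coloured $K_{n,n}$ can be partitioned into at most three monochromatic cycles. This is best possible for every $n\ge3$. It improves the bound of four due to Benevides, Quintino and Talon and answers their question.

## 1. Introduction

As usual in this subject, single vertices and single edges count as cycles. Let $\mathrm{cp}_2(G)$ be the least $k$ such that, for every red/blue colouring of the edges of $G$, the set $V(G)$ can be partitioned into at most $k$ monochromatic cycles. Bessy and Thomassé [3] proved Lehel's conjecture, which gives $\mathrm{cp}_2(K_n)\le2$ for all $n$.

For $K_{n,n}$ the following was known.

- Haxell [5] proved that a bounded number of cycles suffices.
- Pokrovskiy [9] proved that three monochromatic *paths* suffice.
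- Schaudt and Stein [10] proved $\mathrm{cp}_2(K_{n,n})\le12$ for large $n$.
- Benevides, Quintino and Talon [2] proved $\mathrm{cp}_2(K_{n,n})\le4$ for all $n$, and asked whether the true value is 3 or 4. This is the best published bound; see also the recent account in [7].

Lang, Schaudt and Stein [6] report that Letzter obtained the bound 3. According to [2], that result is for large $n$ only, and its proof has not been published.

We determine the value for all $n$.

**Theorem.** *For every $n\ge1$, the vertex set of every red/blue edge-coloured $K_{n,n}$ can be partitioned into at most three monochromatic cycles. Moreover, $\mathrm{cp}_2(K_{n,n})=3$ for every $n\ge3$.*

The lower bound is standard. For $n=3$, colour a Hamilton path red and the other edges blue. Both colours form forests, so three cycles are needed. For $n\ge4$, split the classes as $X_1\cup X_2$ and $Y_1\cup Y_2$, with $|X_1|=1$ and $|Y_1|=2$. Colour the edges between $X_i$ and $Y_j$ red exactly when $i=j$. Every monochromatic cycle lies in some $X_i\cup Y_j$, so a partition into two cycles would force $|X_1|\in\{|Y_1|,|Y_2|\}$, which is false.

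For the upper bound, we look for one cycle whose complement can be partitioned into two more. Sections 2 and 3 give conditions under which two cycles suffice. Section 4 shows that in a counterexample one colour, say red, is 2-connected. Section 5 shows that deleting a red cycle then never leaves two red components that both contain an edge. Section 6 obtains a contradiction from a longest red cycle.

The depth-first search argument in Lemma 3 comes from [1, 9]. Rerouting a cycle through a component of its complement is classical, see [4], and the use of short chords in Lemma 13 is inspired by [3]. The only external result we need is the following.

**Theorem (Moon and Moser [8]).** *Let $J$ be a bipartite graph with $m\ge2$ vertices in each class. If $d(x)+d(y)\ge m+1$ for all nonadjacent $x,y$ in different classes, then $J$ is Hamiltonian.*

## 2. Notation and tools

In Sections 2 and 3 we work in an arbitrary red/blue complete bipartite graph with classes $X$ and $Y$. Every lemma also holds with the colours or the classes exchanged.

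We identify paths, cycles and components with their vertex sets. We write $A_X=A\cap X$ and $A_Y=A\cap Y$, and use $A-B$ for set difference and $A+v$ for $A\cup\{v\}$. From now on, all cycles in our partitions are edges or ordinary cycles.

- The *excess* of $A$ is $|A_Y|-|A_X|$. The set $A$ is *balanced* if its excess is $0$, and *two-sided* if it meets both classes.
- A *red biclique* is a set containing no blue edge. Disjoint sets are *red-joined* if all edges between them are red. The blue versions are analogous.
- An *even path* has a positive even number of vertices. A *$Y$-path* has both ends in $Y$, and may be a single vertex.
- A component is *nontrivial* if it contains an edge.
- A set is *$k$-coverable* if it can be partitioned into at most $k$ monochromatic cycles.
- A balanced set is *good* if it has at most two vertices or is spanned by a red cycle. Good sets are 1-coverable, and balanced red bicliques are good.
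- A set is *thin* if it does not contain two disjoint red edges. Equivalently, all its red edges share a vertex.
- A set $L$ *clears* $A$ if $A-L$ contains no blue edge.

**Lemma 1.** *Let $R=A\cup B$ be balanced, with $A$ and $B$ red-joined.*

*(a) If $|A|=|B|$, then $R$ is 2-coverable. If in addition $R$ is not good, then $A$ and $B$ are two-sided and one of them is a blue biclique.*

*(b) If $|A|=|B|+2$ and $A$ is not thin, then $R$ is good.*

*(c) If $|A|=|B|+2$ and $A$ contains at least two red edges, then $R$ is 2-coverable.*

*Proof.* Both $R_1=A_X\cup B_Y$ and $R_2=A_Y\cup B_X$ are red bicliques.

(a) Here $R_1$ and $R_2$ are balanced, so $R$ is 2-coverable, and $R$ is good if one of them is empty. If $A$ and $B$ each contain a red edge, these two edges join suitable Hamilton paths of $R_1$ and $R_2$ into one red cycle.

(b) Here $|A_X|=|B_Y|+1$ and $|A_Y|=|B_X|+1$. Let $xy$ and $x'y'$ be disjoint red edges in $A$, with $x,x'\in X$. Combine them with a Hamilton $x$–$x'$ path of $R_1$ and a Hamilton $y$–$y'$ path of $R_2$.

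(c) By (b) and symmetry, we may assume the two edges are $xy$ and $xy'$ with $x\in X$. Then $R_2+x$ and $R_1-x$ are good. ∎

**Lemma 2.** *If a balanced set $R$ is not good, then it has a blue component with at least $|R|/2$ vertices.*

*Proof.* Let $|R|=2m\ge4$, and suppose every blue component has at most $m-1$ vertices. The ends of any blue edge then have blue degree sum at most $m-1$, and hence red degree sum at least $m+1$. By the Moon–Moser theorem, $R$ is good. ∎

**Lemma 3.** *(a) Let $K$ be blue-connected, let $a\in K$, and let $0\le d\le|K|-1$. There are a blue path $L$ in $K$ starting at $a$ and a partition of $K-L$ into red-joined sets $U,E$ with $|U|-|E|=d$.*

*(b) Let $K$ be a blue component of a set $W$ with $|K|>|W|/2$, and let $a\in K$. There is a blue path $L$ in $K$ starting at $a$ such that $W-L$ is the union of two red-joined sets of equal size.*

*Proof.* (a) Start with $L=a$, $U=K-a$ and $E=\emptyset$. If the last vertex of $L$ has a blue neighbour in $U$, move that neighbour to the end of $L$. Otherwise move the last vertex of $L$ to $E$. Each step keeps $U$ and $E$ red-joined and lowers $|U|-|E|$ by one. If $L$ becomes empty, then $U=\emptyset$ by connectivity, so the difference is negative. Hence the value $d$ is reached while $L$ is nonempty.

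(b) Apply (a) with $d=|W-K|$, and add $W-K$ to $E$. ∎

**Lemma 4.** *Let $a\in A$ have a blue neighbour in $A$, and let $L$ be a longest blue path in $A$ starting at $a$.*

*(a) The last edge of $L$ is red-joined to every blue edge of $A-L$.*

*(b) If $L$ clears $A$, then so does $L$ minus its last vertex.*

*(c) If $A$ is thin, then $A$ contains blue paths of both parities that start at $a$ and clear $A$.*

*Furthermore:*

*(d) Every thin two-sided set $A$ contains a monochromatic cycle that clears $A$.*

*Proof.* The last vertex of $L$ has no blue neighbour in $A-L$, which gives (b). If the penultimate vertex had a blue neighbour on a blue edge of $A-L$, we could replace the last vertex by that edge and lengthen $L$. This gives (a). If $A$ is thin, (a) shows that $L$ clears $A$, so (c) follows from (b).

For (d), choose $z\in A$ such that $A-z$ is a blue biclique, say $z\in X$. If $A_X=\{z\}$, take any edge at $z$. Now assume $|A_X|\ge2$. If $z$ has at most one blue neighbour in $A$, take a largest balanced subset of $A-z$, containing that neighbour if it exists. Otherwise take a largest balanced subset of $A$ containing $z$ and two of its blue neighbours. In each case the chosen set spans a blue cycle and clears $A$. ∎

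### Ties

A *tie* in a balanced set $W$ is a partition $(P,A,B)$ of $W$ in which $P$ is empty or an even blue path, and $A,B$ are red-joined sets of equal size. We regard $P$ as directed.

Whenever $A\cup B$ is not good, we use the following notation. By Lemma 1(a), both $A$ and $B$ are two-sided, and we name them so that **$B$ is a blue biclique**. Let $j$ be the largest integer with $0\le j\le\min(2,|P|)$ such that none of the last $j$ vertices of $P$ has a blue neighbour in $B$. Move these $j$ vertices from $P$ to $A$, and call the results $P'$ and $A'$. Then $A'$ and $B$ are red-joined. Put
$$D=\begin{cases}B&\text{if }j\le1,\\ A'&\text{if }j=2.\end{cases}$$
An empty path may be continued by any vertex.

**Lemma 5.** *(a) The path $P'$ can be continued by $2-j$ vertices of $B$ to a blue path of order $|P|+2-2j$. If $A'$ is not thin, the complement of this path in $W$ is good.*

*(b) Let $D^+\supseteq D$ be thin and disjoint from $P'$. Then $P'$ can be continued, by at least one vertex and inside $D^+$, to an even blue path of order at least $|P|$ that clears $D^+$.*

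*Proof.* If $j\le1$, the choice of $j$ lets us continue $P'$ by a vertex of $B$, and this vertex has a blue neighbour in $B$. If $j=2$, we can continue $P'$ by the penultimate vertex of $P$, which has a blue neighbour in $A'$. Now (a) follows from Lemma 1(b), and (b) follows from Lemma 4(c). ∎

## 3. Partitions into blue paths and a good set

**Lemma 6.** *Let $F$ be a vertex set.*

*(a) If $F$ is balanced, it can be partitioned into a good set and at most two even blue paths.*

*(b) If $F$ has excess 1, it can be partitioned into a good set, a blue $Y$-path, and either zero or two even blue paths.*

*(c) If $F$ has excess 2, it can be partitioned into a good set and two blue $Y$-paths.*

*Proof.* (a) Assume $F$ is not good. By Lemma 2 it has a blue component with at least half of its vertices. If this is exactly half, we have a tie with empty path. Otherwise Lemma 3(b) gives a tie.

We are done if $A\cup B$ is good, and also, by Lemma 5(a), if $A'$ is not thin. So assume $A'$ and $B$ are both thin. Clear one of them using Lemma 5(b). If the other contains a blue edge, clear it with an even path using Lemma 4(c). What remains is a balanced red biclique.

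(b) Add a new vertex $t\in X$, blue to all of $F_Y$. Lemma 3(b) gives a tie in $F+t$ whose path starts at $t$. Deleting $t$ from an even path starting at $t$ leaves a $Y$-path, so we may assume $A\cup B$ is not good. Since $t$ has a blue neighbour in $B$, we have $t\in P'$.

The argument in (a) now partitions $F+t$ into an even path $P^*$ starting at $t$, a good set $R$, and possibly another even path $L$. If $L$ is absent, we are done. Suppose $L$ is present. Then $P^*$ came from Lemma 5(b), and $R$ is a red biclique.

If $|P^*|\ge4$, split $P^*-t$ into a $Y$-path and an edge. If $|P^*|=2$, then $j=1$ and $P^*=tb$ with $b\in B_Y$. In this case choose $x\in B_X\subseteq R$ and $y\in R_Y$. Use the $Y$-path $y$, the even paths $bx$ and $L$, and the good set $R-\{x,y\}$.

(c) Add $t$ as in (b), and let $K$ be its blue component. At most $|F_X|\le|K|-3$ vertices lie outside $K$. So Lemma 3(a) gives a blue path $P$ starting at $t$ and a partition of $(F+t)-P$ into red-joined sets $U,E$ with $|U|=|E|+1$. Then $P$ is even and $|U_Y|=|E_X|+1$.

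Delete a vertex $y\in U_Y$. This gives a tie $(P,A,B)$ in $(F+t)-y$ such that $y$ has blue neighbours in at most one of $A,B$. If $A\cup B$ is good or $A'$ is not thin, we are done, with $y$ as the second $Y$-path. So assume $A'$ is thin. As before, $t\in P'$.

*Case 1: $y$ has a blue neighbour in $B$.* Note that $B+y$ is thin.

If $j\le1$, then $A'-A\subseteq Y$, so $A'$ and $B+y$ are red-joined. Clear $B+y$ using Lemma 5(b), and clear $A'$ with a $Y$-path inside it. This path comes from Lemma 4(c), or is any vertex of $A'_Y$ if $A'$ has no blue edge.

If $j=2$, clear $A'$ using Lemma 5(b), and clear $B+y$ with a $Y$-path starting at $y$. In both subcases a balanced red biclique remains.

*Case 2: $y$ has no blue neighbour in $B$.* Then $A''=A'+y$ is red-joined to $B$. If $A''$ is thin, clear one of $A'',B$ using Lemma 5(b), and the other with a $Y$-path. So suppose $A''$ contains two disjoint red edges.

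If $j=0$, take $P-t$ and any vertex of $B_Y$ as the two $Y$-paths. If $j\ge1$, then $|A''_Y|\ge3$. Take a vertex of $A''_Y$ outside the two red edges as one $Y$-path. For the other, continue $P'$ by $2-j$ vertices of $B$ and delete $t$. In both subcases the remainder is good by Lemma 1(b). ∎

We also need a condition that gives *exactly* two paths in Lemma 6(a).

**Lemma 7.** *Let $F$ be a balanced set that contains two disjoint blue edges and has at most two nontrivial blue components. Then $F$ can be partitioned into a good set and exactly two even blue paths.*

*Proof.* Let $|F|=2m$. One even path of order at least four is enough, since it can be split in two.

Take a longest blue path in each nontrivial blue component. If there is only one such component, its path has order at least four. If each path clears its component, make the paths even using Lemma 4(b), and we are done.

So assume that a longest path $L=l_1\dots l_k$ of a component $K$ does not clear $K$. By connectivity, $K-L$ contains a blue edge $ww'$ with $wl_i$ blue for some $i$. The maximality of $L$ gives $3\le i\le k-2$. Hence $k\ge5$ and $|K|\ge7$. By Lemma 4(a), the set $\{l_{k-1},l_k,w,w'\}$ is not thin.

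Let $K'$ be the other nontrivial blue component, or $\emptyset$ if there is none. Put $Z=F-K-K'$.

*Case 1: $|K'|\ge|K|-5$.* If $k\ge6$, put $P_1=l_1l_2l_3l_4$ and $I=\emptyset$. If $k=5$, put $P_1=l_2l_3$ and $I=\{l_1\}$. In the latter case $l_1l_4$ is red, since otherwise $w'wl_3l_2l_1l_4$ would be longer than $L$.

In both cases $K_0=K-P_1-I$ is not thin, is red-joined to $I$, and satisfies $|K_0|-|I|=|K|-4$.

Split $Z=Z_1\cup Z_2$ with $\varepsilon=|Z_2|-|Z_1|\in\{0,1\}$. Apply Lemma 3(a) to $K'$ with $d=|K|-6-\varepsilon$, which lies between $0$ and $|K'|-1$. This gives a path $P_2$ and sets $U,E$. The sets
$$K_0\cup E\cup Z_1\qquad\text{and}\qquad I\cup U\cup Z_2$$
are red-joined, and the first has two more vertices than the second. Hence $P_2$ is even, and $F-P_1-P_2$ is good by Lemma 1(b).

*Case 2: $|K'|\le|K|-6$.* Then $|K'|\le m-3$. Put $P_0=l_1l_2l_3l_4$. We may assume $F-P_0$ is not good, so it has a blue component $M$ with $|M|\ge m-2\ge2$. Then $M\subseteq K$. Reversing $P_0$ if necessary, we may assume that $l_3$ or $l_4$ has a blue neighbour in $M$.

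We claim that there is a tie $(P,A,B)$ with $P\subseteq K$ and $|P|\ge4$. If $|M|=m-2$, take $P=P_0$. Otherwise use Lemma 3(b) to continue $P_0$ into $M$ if $l_4$ has a blue neighbour there, and to continue $l_1l_2l_3$ into $M$ if it does not. This proves the claim.

We may assume $A\cup B$ is not good. If $|P|=4$, then $B$ is blue-connected and has $m-2>|K'|$ vertices, so $B\subseteq K$. Hence some vertex of $P$ has a blue neighbour in $B$, and we can direct $P$ so that $j\le1$.

Thus, whatever the order of $P$, both parts of Lemma 5 give a path of order at least four. We finish as in Lemma 6(a). ∎

Call a vertex of a set $H$ *red-isolated* if it has no red neighbour in $H$.

**Lemma 8.** *(a) A balanced set $H$ with two red-isolated vertices is 2-coverable.*

*(b) Let $F$ have excess $r\in\{0,1\}$. Let $T^+$ consist of $r$ vertices of $X$, and let $T^-$ consist of $r+1$ vertices of $X$ and one vertex of $Y$. If each of $T^+,T^-$ is blue-joined to $F$, then $F\cup T^+$ or $F\cup T^-$ is 2-coverable.*

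*Proof.* (a) Let $u,v$ be the two vertices. If they lie in the same class, say $X$, apply Lemma 6(c) to $H-\{u,v\}$. Otherwise apply Lemma 6(a). In either case, $u$, $v$ and the resulting paths form one blue cycle.

(b) Let $v$ be the vertex of $T^-_Y$. Suppose $r=0$. By Lemma 6(a), either $F$ is 2-coverable or, after splitting a path if necessary, $F$ consists of a good set and two even blue paths. The two vertices of $T^-$ join these paths into a cycle.

Suppose $r=1$, and apply Lemma 6(b). Let $Q$ be the $Y$-path. If there are no even paths, the vertex of $T^+$ closes $Q$ into a cycle. If there are two even paths $P_1,P_2$, use the blue cycle $u\,Q\,u'\,P_1\,v\,P_2\,u$, where $T^-_X=\{u,u'\}$. ∎

## 4. Reduction to a 2-connected colour

From now on, suppose that $G$ is a coloured $K_{n,n}$ that is **not 3-coverable**. Balanced sets with at most four vertices are 2-coverable. Together with Lemma 8(a), this gives:

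> **(∗)** For every monochromatic cycle $C$, the set $G-C$ is not 2-coverable. In particular, it has at least six vertices, at most one red-isolated vertex, and at most one blue-isolated vertex.

Clearly $n\ge4$. Two forests on eight vertices have at most 14 edges in total, so every coloured $K_{4,4}$ has a monochromatic cycle on at least four vertices. Hence $n\ge5$.

**Lemma 9.** *Every vertex of $G$ has at least two neighbours in each colour.*

*Proof.* Suppose, by symmetry, that all edges at $t\in X$ except possibly $ty_0$ are blue. Treat $ty_0$ as blue for a moment. Lemma 3(b) then gives a tie $(P,A,B)$ whose path starts at $t$.

If the $Y$-path $P-t$ is a single vertex, or does not have $y_0$ as an end, then $P$ spans a monochromatic cycle in the original colouring. This contradicts (∗) by Lemma 1(a).

So, reversing $P-t$ if necessary, $P=t\dots xy_0$ is a blue path of order at least four in the original colouring. We use the following observation repeatedly: an even blue path starting at $t$ spans a cycle unless it ends at $y_0$. In particular, $P^-=P-\{x,y_0\}$ spans a cycle. Since $xy_0$ is also a cycle, $A\cup B$ is not good.

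Suppose $j\le1$. Then the paths given by Lemma 5 end in $B$, so they span cycles. If $A'$ is not thin, Lemma 5(a) partitions $G$ into two cycles. If $A'$ is thin, clear $B$ using Lemma 5(b), and clear $A'$ with a cycle using Lemma 4(d). A balanced red biclique remains, so $G$ is 3-coverable.

Hence $j=2$. By (∗), the set $G-P^-=A'\cup B$ is not 2-coverable. So $A'$ has at most one red edge, by Lemma 1(c).

If $x$ has a blue neighbour $y\in A$, replace $y_0$ by $y$ in $P$. This gives a tie whose path spans a cycle, contradicting (∗).

Otherwise $A_Y=\{y\}$ for some $y$, and $xy$ is the only red edge of $A'$. For $x'\in A_X$, the path $Px'y$ spans a blue cycle and clears $A$. Clear $B$ with a second cycle. A balanced red biclique remains, again a contradiction. ∎

**Lemma 10.** *The spanning red subgraph or the spanning blue subgraph of $G$ is 2-connected.*

*Proof.* Suppose not. Then there are vertices $z,t$, possibly equal, and partitions into nonempty sets
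$$G-z=S\cup T,\qquad G-t=A\cup B,$$
where $S,T$ are blue-joined and $A,B$ are red-joined.

By symmetry, assume that $z\in X$ and that $z,t$ are not joined by a red edge. If $z\ne t$, name the sets so that $t\in S$ and $z\in A$. Then $t$ has two red neighbours in $S$.

By Lemma 9, each of $S,T$ contains a red edge, and therefore at least one vertex of $X$ and two of $Y$. Similarly, each of $A,B$ is two-sided and has at least three vertices.

Suppose first that $S_X=\{t\}$. Then $T_X=X-\{z,t\}$. The blue biclique $S_Y\cup T_X$ meets $B$, so it lies in $B$. Thus $A_X=\{z\}$. By Lemma 9, the at least two vertices of $A_Y$ are blue to both $z$ and $t$. This gives a blue 4-cycle whose deletion leaves all vertices of $S_Y$ red-isolated, contradicting (∗).

So the four sets
$$X_1=S_X-t,\qquad Y_1=S_Y-t,\qquad X_2=T_X,\qquad Y_2=T_Y$$
are nonempty. The blue bicliques $X_1\cup Y_2$ and $X_2\cup Y_1$ must be $A-z$ and $B$, in some order. Hence $X_1\cup Y_1$ and $X_2\cup Y_2$ are red bicliques. Enlarge these two red bicliques to sets $V_1,V_2$ that partition $G$, as follows.

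- If $z=t$, then, since $n\ge5$, the vertex $z$ has two neighbours of the same colour in some $Y_i$. Exchanging the colours and the names $X_1,X_2$ if necessary, assume this colour is red. Add $z$ to $X_i\cup Y_i$.
- If $z\ne t$, add $t$ to $X_1\cup Y_1$. Add $z$ to $X_i\cup Y_i$, where $Y_i\subseteq B$. Note that $z$ is red to all of $Y_i$.

Let $k_i$ be the size of the smaller class of $V_i$. It suffices to find in each $V_i$ a monochromatic cycle of order $2k_i$ that contains the added vertices. Indeed, the uncovered vertices then form a balanced subset of $X_1\cup Y_2$ or of $X_2\cup Y_1$, which is 1-coverable.

Such a cycle exists if at most one vertex was added to $V_i$. We take an edge if $k_i=1$, and otherwise pass through the added vertex using two of its red neighbours.

Suppose instead that two distinct vertices $z,t$ were added to $V_1$. If $t\in X$, then $k_1\ge2$ and $V_1-t$ is a red biclique, so the same construction works. If $t\in Y$, then $V_1$ has at least three vertices in $X$. The construction then works provided $|Y_1|\ge2$, since $k_1\ge3$ leaves room for $z$ and the two red neighbours of $t$.

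In the remaining case, $t\in Y$, $Y_1=\{y\}$ and $B=X_2+y$, so $|X_2|\ge2$. The vertices $t,y$ and two red neighbours of $t$ in $X_1$ form a red 4-cycle. Deleting it leaves all vertices of $X_2$ blue-isolated, contradicting (∗). ∎

From now on, **the red subgraph is 2-connected**.

## 5. Rerouting red cycles

Let $C$ be a red cycle on at least four vertices, with a fixed orientation. Let $K$ be a nontrivial red component of $G-C$. An *attachment* is a vertex of $C$ with a red neighbour in $K$. A *portal* is a vertex of $K$ with a red neighbour on $C$. By 2-connectivity, there are at least two attachments and at least two portals.

Let $p,q$ be consecutive attachments. Their *gap* $\Gamma$ is the interior of the arc of $C$ from $p$ to $q$. A *detour* for $p,q$ is a red path $Q$ in $K$ from a red neighbour of $p$ to a red neighbour of $q$. Replacing $\Gamma$ by $Q$ gives a red cycle $C_Q$, and
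$$G-C_Q=(K-Q)\cup F,\quad\text{where }F=(G-C-K)\cup\Gamma\text{ is blue-joined to }K.\tag{1}$$

We also use the following fact.

> **(†)** For every portal $a$, there are consecutive attachments $p,q$ such that $pa$ is red and $q$ has a red neighbour in $K-a$.

Otherwise, going once around $C$ from a red neighbour of $a$, we would find that $a$ is the only portal.

A *separation* is a triple $(C,S,T)$, where $C$ is a red cycle on at least four vertices and $S,T$ are blue-joined sets that partition $G-C$, with $|S|\ge|T|\ge2$. We shall show that no separation exists.

For a separation, put $d=(|S|-|T|)/2$. Since $G-C$ is balanced,
$$|S_X|=|T_Y|+d,\qquad |S_Y|=|T_X|+d.\tag{2}$$
By (∗), the set $T$ is two-sided. By (∗) and Lemma 1 with the colours exchanged,
$$d\ge1,\quad\text{and if }d=1\text{ then }S\text{ contains at most one blue edge.}\tag{3}$$

**Lemma 11.** *In a separation with $|S|\ge5$, the set $S$ contains two disjoint blue edges.*

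*Proof.* Suppose not, so all blue edges of $S$ share a vertex. We first choose a red biclique $K^*\subseteq S$ with at least two vertices in each class.

- If $S$ has no blue edge, let $K^*=S$.
- If $S$ has a blue edge and at least three vertices in each class, let $K^*=S-z$, where $z$ meets all blue edges of $S$.
- Otherwise $d=1$ by (2), and $S$ has exactly one blue edge by (3). Let $K^*=S-z$, where $z$ is the end of this edge in the larger class.

Let $K$ be the red component of $G-C$ containing $K^*$. Then $|K|\ge5$, and $K$ is $K^*$ or $K^*+z$. Below, statements about $z$ apply only when $z\in K$.

It suffices to find a detour $Q^+$ such that:

(i) $K-Q^+$ has no red edge; and

(ii) if $|K-Q^+|\le1$, then there is a detour $Q^-$ with the same ends and two fewer vertices.

Indeed, if $|K-Q^+|\ge2$, then (1) gives two red-isolated vertices in $G-C_{Q^+}$. Otherwise Lemma 8(b), with $T^\pm=K-Q^\pm$, shows that $G-C_{Q^+}$ or $G-C_{Q^-}$ is 2-coverable. Both outcomes contradict (∗).

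Choose a portal $a\in K^*$ that is not the only red neighbour of $z$ in $K$. Such a portal exists: otherwise $z$ has a unique red neighbour in $K$, and that neighbour is a cut vertex of the red graph. If $|K^*|=4$, choose $a$ in the class of $z$ whenever possible.

Take $p,q$ as in (†), and let $a'\in K-a$ be a red neighbour of $q$. If $a'\in K^*$, put $s=a'$. If $a'=z$, let $s\in K^*-a$ be a red neighbour of $z$. Let $Q_0$ be a longest red $a$–$s$ path in $K^*$. Then $K^*-Q_0$ lies in one class. Let $Q$ be the detour $Q_0$ if $a'\ne z$, and $Q_0z$ if $a'=z$.

*Case 1: $K-Q$ has a red edge.* This edge is $zy$ for some $y\in K^*$, and $Q=Q_0$. Say $z\in X$. Then $Q$ contains all of $K^*_X$, so it has an interior vertex in $Y$. That vertex can be exchanged with any vertex of $K^*-Q$.

If $z$ has another red neighbour $y'\in K^*$, we may therefore arrange that $y'\in Q$ and $y\notin Q$. Replace an edge $y'x$ of $Q$ by the path $y'zyx$. This gives $Q^+$, with $Q^-=Q$.

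If $y$ is the only red neighbour of $z$ in $K$, exchange $y$ into $Q$. This puts us in Case 2.

*Case 2: $K-Q$ has no red edge.* If $|K-Q|\ge2$, take $Q^+=Q$. We can also take $Q^+=Q$ if $|Q_0|\ge4$, since deleting two consecutive interior vertices of $Q_0$ gives $Q^-$.

The only other possibility is that $|K^*|=4$, $|Q_0|=3$ and $Q=Q_0z$. Then $a$ and $s$ form the class of $K^*$ opposite to $z$. By the choice of $a$, the other two vertices $w,w'$ of $K^*$ are not portals. So their only red neighbours in $G$ are $a$ and $s$.

The set $K-Q$ consists of one of $w,w'$. By (∗), the set $F$ in (1) therefore contains at least two vertices in the class of $w$. These form a blue 4-cycle with $a$ and $s$. Deleting this cycle leaves $w$ and $w'$ red-isolated, contradicting (∗). ∎

**Lemma 12.** *In every separation, $T$ is a red edge and $S$ is a red path $k_1k_2k_3k_4$ with $k_1k_4$ blue.*

*Proof.* Suppose there is a separation in which $S$ contains two disjoint blue edges. Choose one with $|T|$ maximum and, subject to that, with $|S|$ minimum.

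We claim that no balanced set $S_0\subseteq S$ of order $2d+2$ can be partitioned into a good set and two even blue paths. Suppose it can. By (2), the set $T_X\cup(S-S_0)_Y$ is spanned by a blue path with both ends in $T_X$. Likewise, $T_Y\cup(S-S_0)_X$ is spanned by a blue path with both ends in $T_Y$. The two even paths join these into one blue cycle, so $G-C$ is 2-coverable. This contradicts (∗) and proves the claim.

Each class of $S$ has at least $d+1\ge2$ vertices, so $S_0$ can be chosen to contain two disjoint blue edges. If $d\le2$, the rest of $S_0$ is good, contrary to the claim. Hence $d\ge3$. By Lemma 7, every such $S_0$ has at least three nontrivial blue components.

Next we show that $|S|\ge9$. Otherwise $|S|=8$, $|T|=2$ and $S_0=S$. By (∗), the set $S$ is not good. Lemma 2 then shows that its blue components have orders $4,2,2$. The first is balanced and connected, so it is spanned by a blue path. This path and the other two components contradict the claim.

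Now let $s,s'\in S$. Since $d+1\ge4$, we can choose $S_0$ to contain $s$, $s'$ and two disjoint blue edges.

- If $s,s'$ lie in the same class, they have a common red neighbour in a nontrivial blue component of $S_0$ that contains neither.
- If $ss'$ is a blue edge, there is a red $s$–$s'$ path through one vertex from each of two other nontrivial blue components.

So any two vertices of $S$ are joined by a red path in $S$ of order at most four. In particular, $S$ is a red component of $G-C$, and it has a detour $Q$ with $|Q|\le4$.

By (1), the sets $S-Q$ and $T\cup\Gamma$, in some order, form a separation with $C_Q$. Since $|S-Q|\ge5$, its larger side contains two disjoint blue edges, by Lemma 11. If its smaller side is $S-Q$, then $|S-Q|\ge|T|+2d-4>|T|$ contradicts our choice. If its smaller side is $T\cup\Gamma$, then $|T\cup\Gamma|\ge|T|$ and $|S-Q|<|S|$ contradict our choice.

So in no separation does $S$ contain two disjoint blue edges. By Lemma 11 and (3), every separation has $|S|=4$, $|T|=2$ and at most one blue edge in $S$. By (∗), the edge $T$ is red and $S$ is not a red 4-cycle. ∎

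**Lemma 13.** *There is no separation.*

*Proof.* Let $(C,S,T)$ be as in Lemma 12, with $k_1,k_3\in X$. Consider attachments of the component $K=S$. Since $|G-C|=6$, statement (∗) gives $|\Gamma|\ge|Q|$ for every detour $Q$ and its gap $\Gamma$.

No detour is a single vertex. Otherwise $S-Q$ and $T\cup\Gamma$ would both have at least three vertices, contradicting Lemma 12. Hence **every gap has at least two vertices**, and $|C|\ge6$.

Also, **every attachment has exactly one red neighbour in $S$**. Suppose, by symmetry, that $p$ is red to $k_1$ and $k_3$. The next attachment $q$ is then red to $k_2$ or $k_4$. In the first case, the detour $k_3k_2$ leaves $k_1$ and $k_4$ red-isolated, contradicting (∗). In the second case, the detour $k_3k_4$ gives $|T\cup\Gamma|=4$ by Lemma 12, whereas the detour $k_1k_2k_3k_4$ gives $|\Gamma|\ge4$.

Let $J$ be any edge of $C$. The set $J\cup T$ contains a blue edge $xy$, with $x\in X$. Otherwise $T$ could be inserted into $C$, leaving only four vertices outside. Let $x'\in X$ and $y'\in Y$ be the other two vertices of $J\cup T$. The 6-cycles
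$$k_1k_4x'k_2xy\qquad\text{and}\qquad k_4k_1y'k_3yx$$
share no edge between $S$ and $J\cup T$. At most one edge between these sets is red, so one of the two cycles is blue. Moreover, if $J$ contains no attachment, the 8-cycle $k_1k_4x'k_2xyk_3y'$ is blue. Thus:

> The set $S\cup T\cup J$ is 2-coverable, and it is 1-coverable if $J$ contains no attachment.

Write $C=c_0c_1\dots c_{\ell-1}$, with indices modulo $\ell$. If $c_ic_{i+3}$ were red, then deleting $J=\{c_{i+1},c_{i+2}\}$ from $C$ would leave a red cycle with 2-coverable complement. So $c_ic_{i+3}$ is blue.

Suppose $c_ic_{i+5}$ is red. Deleting $I=\{c_{i+1},\dots,c_{i+4}\}$ from $C$ leaves a red cycle, possibly an edge. Since every gap has at least two vertices, $I$ contains an edge $J$ of $C$ with no attachment. Then $C-I$, $S\cup T\cup J$ and $I-J$ give three cycles partitioning $G$. So $c_ic_{i+5}$ is blue as well. In particular, $\ell\ge8$.

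Taking steps $+5$ and $-3$ alternately, we obtain a blue cycle
$$c_0\,c_5\,c_2\,c_7\,c_4\,c_9\cdots c_{\ell-2}\,c_{\ell+3}$$
through all vertices of $C$. At most a third of these vertices are attachments, so some edge of this blue cycle contains no attachment. Insert the blue edge $k_1k_4$ there. The resulting cycle, the edge $k_2k_3$ and the edge $T$ partition $G$, a contradiction. ∎

## 6. Proof of the Theorem

Let $C$ be a longest red cycle, and put $H=G-C$. By Lemma 13, the set $H$ has at most one nontrivial red component. By (∗), it therefore consists of a red component $K$ with $|K|\ge5$ and at most one further vertex. All distances below are red distances in $K$.

By the maximality of $C$, every gap is at least as large as each of its detours. In particular, every gap is nonempty.

Let $a$ be a portal. By (†), some detour $Q$ is a shortest path from $a$ to a different vertex. Its gap has at least two vertices, so (1) and Lemma 13 give $|K-Q|\le1$. Hence:

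> **(‡)** Every portal is at distance at least $|K|-2$ from some vertex of $K$.

It also follows that some gap $\Gamma$ has at least $|K|-1\ge4$ vertices. Since all gaps are nonempty and $|C|$ is even,
$$\text{there are at most }|C|/2-2\text{ attachments.}\tag{4}$$

### A vertex of red degree two

Let $q_1\dots q_m$ be a shortest path between two vertices of $K$ at maximum distance. It has no red chords, and $m\ge|K|-1$ by (‡). Let $w$ be the remaining vertex of $K$, if there is one.

We claim that there is an $i$ with $3\le i\le m-2$ such that $q_i$ is not a red neighbour of $w$. This is clear if $w$ does not exist. If $m\ge6$, it holds because $q_3$ and $q_4$ lie in different classes.

In the remaining cases $|H|=6$. By (∗), the set $H$ contains no monochromatic 4-cycle, so $w$ has exactly one red neighbour on the path.

- Suppose $m=5$ and this neighbour is $q_3$. Then $w$ is a portal, by Lemma 9. But $w$ is within distance $3=|K|-3$ of every vertex of $K$, contradicting (‡).
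- Suppose $m=4$. By the choice of the path and symmetry, this neighbour is $q_2$. The vertex $t$ of $H-K$ lies in the class opposite to $q_1$. Then $q_1q_4wt$ is a blue 4-cycle, a contradiction.

This proves the claim. Every vertex of $K$ is within distance $|K|-3$ of $q_i$, so $q_i$ is not a portal by (‡).

Rename $q_{i-2},\dots,q_{i+2}$ as $v_1,\dots,v_5$, and assume $v_3\in X$. Then **the only red neighbours of $v_3$ in $G$ are $v_2$ and $v_4$**. The edges $v_1v_4$ and $v_2v_5$ are blue.

In $H-\{v_1,\dots,v_5\}$, only $w$ and $q_{i+3}$, if they exist, can be red neighbours of $v_2$ or $v_5$. The number of such neighbours is at most $\min(2,|H|-5)\le|H|/2-2$. Together with (4), this shows that
$$\text{at most }n-4\text{ vertices outside }\{v_1,\dots,v_5\}\text{ are red to }v_2\text{ or }v_5.\tag{5}$$

### The final partition

Choose $x\in\Gamma_X$ and distinct $y,y'\in\Gamma_Y$. These vertices have no red neighbour in $K$. Hence
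$$P_1=v_3\,y\,v_1\,v_4\,x\,v_2\,v_5\qquad\text{and}\qquad P_2=v_3\,y'\,v_5\,y\,v_1\,v_4\,x\,v_2$$
are blue paths. Let $W$ be the vertex set of $P_2$. It is spanned by the blue cycle obtained by closing $P_1$ through $y'$.

By (∗), the set $G-W$, which has $2n-8$ vertices, is not 2-coverable. By Lemma 2 it has a blue component $M$ with $|M|\ge n-4$. Lemma 1(a) excludes equality, so $|M|\ge n-3$.

By (5), some vertex $a\in M$ is a red neighbour of neither $v_2$ nor $v_5$. These two vertices lie in different classes, so $a$ is a blue neighbour of the last vertex of some $P\in\{P_1,P_2\}$.

The set $G-P$ has at most $2n-7$ vertices. Its blue component containing $M$ therefore has more than half of its vertices. By Lemma 3(b), we can continue $P$ through $a$ to a blue path $P^*$ such that $G-P^*$ is the union of two red-joined sets of equal size.

The path $P^*$ has even order and starts at $v_3\in X$, so it ends in $Y$. Its last vertex lies outside $P$, and so is neither $v_2$ nor $v_4$. This vertex is therefore a blue neighbour of $v_3$, and $P^*$ closes into a blue cycle. By Lemma 1(a), the complement $G-P^*$ is 2-coverable. This contradicts (∗) and proves the Theorem. ∎
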